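\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\EB}{\mathbb E}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Convex functions on dual Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delbaen and Owari showed that on the dual of a $\Delta_2$-Orlicz space, a proper convex function has a dual representation as soon as it is sequentially lower semicontinuous for the Mackey topology. We ask which Banach spaces $E$ share this property. For separable $E$ we prove a dichotomy: the only obstruction is a tree with weakly null branches which an operator into $c_0$ maps above the indicators of intervals. The dichotomy holds whenever the weakly null sequences form a Borel set, and for all separable spaces if $\pp>\omega_1$. Some proviso is necessary, since for one explicit space the property is undecidable in ZFC. Without extra axioms, the property holds for every weakly compactly generated subspace of an L-embedded space, and it fails for a rearrangement invariant KB space, even for coherent utility functions. We also solve two problems of Avil\'es and Rodr\'iguez on Kwapie\'n's property (K).
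\end{abstract}

\section{Introduction}

\noindent\textbf{Notation.} Banach spaces are real, $B_E$ is the closed unit ball of $E$, and $E'$, $E''$ are its dual and bidual. We abbreviate the weak* topology $\sigma(E',E)$ to $\sigma$. The Mackey topology $\tau(E',E)$, of uniform convergence on weakly compact sets, is abbreviated to $\tau$. For bounded $M\subset E$, $\overline M$ is its weak* closure in $E''$. Vectors $\bar y_n\in\conv(y_k;k\ge n)$, $n\geq 1$, are called \emph{forward convex combinations} of $(y_n)_n$. The cardinal $\pp$ is the least size of a family of subsets of $\N$ whose finite intersections are infinite, but whose members do not all contain, up to finitely many points, one infinite set. Always $\pp\ge\omega_1$, and $\pp>\omega_1$ under Martin's axiom with the negation of the continuum hypothesis.

\medskip
A proper convex function $f$ on $E'$ has the dual representation
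\begin{equation}\label{eq:rep}
f(y)=\sup_{x\in E}\bigl(\ip xy-f^*(x)\bigr),\quad y\in E',
\end{equation}
exactly when it is lower semicontinuous (lsc) for $\tau$. This is a condition on nets, whereas the convergence theorems available in applications concern sequences. One would therefore like to know which spaces $E$ have the following property:
\begin{equation}\tag{S}
\text{every proper convex sequentially $\tau$-lsc function on $E'$ satisfies \eqref{eq:rep}.}
\end{equation}
It holds for $L_1$ of a probability space, because $\tau$ is then metrisable on bounded sets, and it fails for $c_0$. Motivated by risk measures, Delbaen and Owari obtained the following from a Koml\'os type theorem with order bounded convex combinations.

\begin{proposition}[{\cite[Section 4]{DO}}]\label{prop:DO}
A $\Delta_2$-Orlicz space over a probability space has \emph{(S)}. On its dual, every finite sequentially $\tau$-continuous convex function is $\tau$-continuous.
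\end{proposition}

The aim of this paper is to find the exact scope of this statement. Let $\T$ be the tree of finite strictly increasing sequences in $\N$. An \emph{interval tree} in $E$ is a bounded family $(x_t)_{t\in\T}$ which is weakly null along every branch, and for which there is a $\sigma$-null sequence $(y_n)_n$ in $E'$ with
\begin{equation}\label{eq:tree}
\ip{x_{(n_1,\dots,n_k)}}{y_n}\ge1\quad\text{whenever } k\ge 2 \text{ and } n_{k-1}\le n<n_k.
\end{equation}
In $c_0$, the indicators of the intervals $[n_{k-1},n_k)$ form such a tree. Our main result (Theorems~\ref{thm:dich} and~\ref{thm:main}) is that \emph{a separable space has \emph{(S)} if and only if it contains no interval tree}, provided that
\begin{equation}\tag{H}
\text{the weakly null sequences form a Borel subset of $E^\N$, or $\pp>\omega_1$.}
\end{equation}
The proviso cannot be dropped. We construct a space with an unconditional basis and no interval tree which has (S) if $\pp>\omega_1$ and fails it under the axiom of constructibility $V=L$ (Theorem~\ref{thm:indep}).

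Both alternatives occur among natural spaces, and here no hypothesis is needed. Every weakly compactly generated (WCG) subspace of an L-embedded space has (S) (Corollary~\ref{cor:L}). This rests on a Dunford--Pettis criterion for such spaces (Theorem~\ref{thm:DP}), and it yields Proposition~\ref{prop:DO} without order bounded convex combinations. On the other side, there is a rearrangement invariant KB space whose dual carries a sequentially $\tau$-upper semicontinuous coherent utility function with no dual representation (Corollary~\ref{cor:ri}). For the continuity of weak* lsc convex functions the answer is simpler: sequences suffice exactly when $E$ is weakly sequentially complete (Theorem~\ref{thm:cont}).

The Koml\'os type property behind (S) turns out to be Kwapie\'n's \emph{property} (K): every $\sigma$-null sequence has $\tau$-null forward convex combinations. It appeared in \cite{KP}, and it and its variants were studied in \cite{FP,FJP,DDS,AR,R18}. It is known for Schur spaces, Grothendieck spaces and subspaces of spaces with $\tau$-metrisable dual ball \cite{AR}, and under a covering condition on the weakly compact sets \cite[Th.~3.31]{R21}. For Lipschitz-free spaces see \cite{KK}. We know of no earlier structural characterisation. Avil\'es and Rodr\'iguez \cite{AR} asked whether every space with an unconditional basis and no copy of $c_0$ has (K), and whether (K) is a three-space property. Both answers are negative (Theorems~\ref{thm:ri} and~\ref{thm:three}). For separable spaces the second answer is positive under (H), and we do not know whether (H) is needed there. The stronger requirement that \emph{order} closed convex sets be weakly closed, treated in \cite{DO,GLX,TL}, is a different question, which we do not try to settle.

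\section{Mackey Topology and Weak Compactness}

General facts on weak compactness and differentiability are taken from \cite{Fab}. The first lemma is standard, and the second is the diagonal principle of \cite{FP,AR}. Given $(y_n)_n$ in $E'$, we always write $Q_N:=\conv(y_n;n\ge N)$.

\begin{lemma}\label{lem:basic}
\emph{(1)} A $\sigma$-null sequence $(y_n)_n$ is $\tau$-null if and only if $\ip{x_j}{y_{n_j}}\to0$ whenever $(x_j)_j$ is weakly null in $B_E$ and $n_j\uparrow\infty$.

\emph{(2)} Let $M\subset E$ be bounded and convex, and let $F\subset E'$ be convex. If $\sup_{x\in M}\ip xy\ge\varepsilon$ for all $y\in F$, then some $z\in\overline M$ satisfies $\ip zy\ge\varepsilon$ for all $y\in F$.
\end{lemma}
\begin{proof}
(1) follows from the Eberlein--\v Smulian theorem. For (2), let $y_1,\dots,y_k\in F$. The compact convex set $\{(\ip z{y_i})_i:z\in\overline M\}$ meets $[\varepsilon,\infty)^k$, since otherwise separation would give $y\in\conv(y_1,\dots,y_k)$ with $\sup_M\ip xy<\varepsilon$. Now use the compactness of $\overline M$.
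\end{proof}

\begin{lemma}\label{lem:diag}
Let $\mathcal U$ be a family of fewer than $\pp$ norm open subsets of $E'$ whose finite intersections meet every $Q_N$. Then $(y_n)_n$ has forward convex combinations which lie eventually in each $U\in\mathcal U$.
\end{lemma}
\begin{proof}
Consider the countable set of pairs $(N,y)$, where $y$ is a rational convex combination of the $y_n$, $n\ge N$. Its subsets $\{y\in U\}$, $U\in\mathcal U$, and $\{N\ge m\}$, $m\in\N$, have infinite finite intersections. Hence some sequence $(N_j,\bar y_j)_j$ lies eventually in each of them. Pass to a subsequence with $N_j\ge j$.
\end{proof}

A Banach space $G$ is \emph{L-embedded} if $G''=G\oplus_1G_s$ for some closed subspace $G_s$. Examples are $L_1$, $L_1/H^1_0$, the preduals of von Neumann algebras and the duals of M-embedded spaces \cite[Ch.~IV]{HWW}. So are the $\Delta_2$-Orlicz spaces with the Orlicz norm, by \cite{Ando}. For $x\in E$ and $z\in E''$, put
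\[
\delta_x(z):=\tfrac12\bigl(\|x+z\|+\|x-z\|\bigr)-\|x\|.
\]
This is a nonnegative, even, convex and weak* lsc function of $z$, and $|\delta_x-\delta_{x'}|\le2\|x-x'\|$. In $L_1$ it equals $\EB[(|z|-|x|)^+]$, so the next theorem extends the characterisation of weak compactness by uniform integrability.

\begin{theorem}\label{thm:DP}
Let $E$ be a closed subspace of an L-embedded space. Then
\begin{equation}\label{eq:gap}
\dist(z,E)\le2\delta_x(z),\quad x\in E,\ z\in E'',
\end{equation}
and a bounded set $A\subset E$ is relatively weakly compact if and only if $\inf_{x\in E}\sup_{z\in A}\delta_x(z)=0$.
\end{theorem}
\begin{proof}
Regard $E''$ as a subspace of $G''=G\oplus_1G_s$, and write $z=z_a+z_s$ accordingly. Then $\delta_x(z)=\delta_x(z_a)+\|z_s\|\ge\|z_s\|$. A functional in $G'$ which vanishes on $E$ annihilates $z$, so $\dist(z_a,E)\le\|z_s\|$. This proves \eqref{eq:gap}. If the infimum is zero, then \eqref{eq:gap} and the lower semicontinuity of $\delta_x$ give $\overline A\subset E$.

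Conversely, let $A$ be relatively weakly compact. By the Davis--Figiel--Johnson--Pe\l czy\'nski theorem, $A\subset J(B_R)$ for an operator $J:R\to E$ with $R$ reflexive. The continuous convex function $r\mapsto\|Jr\|$ is Fr\'echet differentiable at some $r_0\in R$. Hence $\delta_{\lambda Jr_0}(Jr)=\lambda\delta_{Jr_0}(Jr/\lambda)\to0$ as $\lambda\to\infty$, uniformly in $r\in B_R$.
\end{proof}

\section{Koml\'os-Type Theorems}

\begin{theorem}\label{thm:L}
Every WCG subspace $E$ of an L-embedded space has \emph{(K)}.
\end{theorem}
\begin{proof}
Let $(y_n)_n$ be $\sigma$-null in $B_{E'}$. By \cite{AL}, there is a projection $P$ on $E$ with separable range such that $y_n=y_n\circ P$ for all $n$. So we may suppose that $E$ is separable. We then argue as for the covering condition of \cite{R21}. For $x$ in a countable dense set and rational $\varepsilon>0$, let
\[
M_{x,\varepsilon}:=\{z\in B_E:\delta_x(z)\le\varepsilon\},\qquad
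U_{x,\varepsilon}:=\Bigl\{y\in E':\sup_{z\in M_{x,\varepsilon}}\ip zy<3\varepsilon\Bigr\}.
\]
If $U_{x,\varepsilon}$ missed some $Q_N$, Lemma~\ref{lem:basic}(2) would give $z\in\overline{M_{x,\varepsilon}}$ with $\ip z{y_n}\ge3\varepsilon$ for $n\ge N$. But $\limsup_n\ip z{y_n}\le\dist(z,E)\le2\varepsilon$ by \eqref{eq:gap}. So there are forward convex combinations in the convex set $U_{x,\varepsilon}$. Repeating this finitely often verifies the hypothesis of Lemma~\ref{lem:diag}, which gives forward convex combinations lying eventually in every $U_{x,\varepsilon}$. They are $\tau$-null, because for each $\varepsilon$, every weakly compact subset of $B_E$ lies in some $M_{x,\varepsilon}$ by Theorem~\ref{thm:DP}.
\end{proof}

For general spaces we use trees. A \emph{tree} is a nonempty set $T$ of finite sequences from a countable alphabet, closed under initial segments, in which every node has a proper extension. We write $s\prec t$ for proper extension, $[T]$ for the Polish space of infinite branches, and $b|k$ for the initial segment of length $k$. A \emph{null tree} in $E$ is a bounded family $(x_t)_{t\in T}$ such that $x_{b|k}\to0$ weakly for every $b\in[T]$. Put
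\[
M_s:=\conv(\pm x_t;\ t\succ s),\quad s\in T.
\]
The null tree \emph{obstructs} a $\sigma$-null sequence $(y_n)_n$ if there are $\theta>0$ and $z_s\in\overline{M_s}$ with
\begin{equation}\label{eq:obs}
\liminf_n\ip{z_s}{y_n}\ge\theta\quad\text{for all }s\in T.
\end{equation}
It then obstructs all forward convex combinations of $(y_n)_n$ as well.

New weakly null sequences can be produced from a null tree by averaging. A \emph{state} is a finitely supported probability $\pi$ on $T$. A \emph{step} from $\pi$ is a choice of $v_s\in M_s$ for each $s\in\supp\pi$, written as a convex combination of vectors $\pm x_t$, $t\succ s$. The coefficients define a transition probability from $s$ to the pairs $(\pm1,t)$. The \emph{output} of the step is $\sum_s\pi(s)v_s$. Its \emph{new state} is the law of $t$ when $s$ has law $\pi$.

\begin{lemma}\label{lem:steps}
In an infinite sequence of steps, each starting from the new state of the preceding one, the outputs are weakly null.
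\end{lemma}
\begin{proof}
The $j$th output is $\EB[\epsilon_jx_{t_j}]$ for a Markov chain $(\epsilon_j,t_j)_j$ with $\epsilon_j=\pm1$ and $t_1\prec t_2\prec\cdots$. For $y\in E'$, $\ip{x_{t_j}}y\to0$ boundedly along every path. Apply dominated convergence.
\end{proof}

\begin{lemma}\label{lem:canon}
$E$ contains an interval tree if and only if some null tree in $E$ obstructs some $\sigma$-null sequence. In this case $E$ fails \emph{(K)}.
\end{lemma}
\begin{proof}
An interval tree satisfies \eqref{eq:obs} with $\theta=1$. Indeed, for $s\neq\emptyset$ let $z_s$ be a weak* cluster point of $(x_{(s,N)})_N$, and let $z_\emptyset:=z_{(1)}$.

Conversely, assume \eqref{eq:obs}. By induction on $N$, we define a state $\pi_u$ and a vector $\xi_u$ for each $u\in\T$ with $\max u=N$, and then an integer $r_N>r_{N-1}$ such that
\[
\ip{z_s}{y_n}>\theta/2\quad\text{for }n\ge r_N,\ s\in\supp\pi_u,\ \max u=N.
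\]
Such an $r_N$ exists because only finitely many $u$ and $s$ are involved. If $u$ has length at most one, let $\xi_u=0$ and let $\pi_u$ be the point mass at the root of $T$. Otherwise $u=(u',N)$ with $m:=\max u'<N$. For $s\in\supp\pi_{u'}$, choose $v_s\in M_s$ so close to $z_s$ that $\ip{v_s}{y_{r_n}}>\theta/2$ for $m\le n<N$. Let $\xi_u$ and $\pi_u$ be the output and the new state of this step. By Lemma~\ref{lem:steps}, $(2\xi_u/\theta)_{u\in\T}$ is an interval tree, with the sequence $(y_{r_n})_n$.

Finally, suppose \eqref{eq:tree} holds and let $(\bar y_n)_n$ be forward convex combinations. Choose $n_1<n_2<\cdots$ with $\bar y_{n_{k-1}}\in\conv(y_n;n_{k-1}\le n<n_k)$. Then $\ip{x_{(n_1,\dots,n_k)}}{\bar y_{n_{k-1}}}\ge1$, so $(\bar y_n)_n$ is not $\tau$-null.
\end{proof}

We come to the dichotomy. The transfinite derivation in its proof is modelled on the Hurewicz type theorems of Kechris and Saint Raymond; see \cite{Ke95}, also for the facts on analytic sets used below.

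\begin{theorem}\label{thm:dich}
Let $E$ be separable and assume \emph{(H)}. Then exactly one of the following holds:
\begin{enumerate}
\item every bounded sequence in $E'$ has $\tau$-convergent forward convex combinations;
\item $E$ contains an interval tree.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $(B_{E'},\sigma)$ is compact and metrisable, (1) is equivalent to (K). By Lemma~\ref{lem:canon}, the alternatives exclude each other. Suppose that (2) fails, and let $(y_n)_n$ be $\sigma$-null.

\emph{Step 1: few trees suffice.} Give a countable dense set $D\subset B_E$ the discrete topology, and let $W\subset D^\N$ consist of the weakly null sequences. Its complement is the projection of a Borel subset of $D^\N\times(B_{E'},\sigma)$. Thus $W$ is coanalytic, hence a union of $\omega_1$ Borel sets. In both cases of (H), $W$ is therefore a union of fewer than $\pp$ nonempty Borel sets. Each of these is the projection of $[T]$ for a tree $T$ over $D\times\N$. Let $x_t$ be the last $D$-coordinate of $t$, with $x_\emptyset=0$. We obtain fewer than $\pp$ null trees whose branches exhaust $W$.

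\emph{Step 2: small sets.} Let $\mathcal F$ be a maximal family of convex subsets of $E'$ which contains all $Q_N$ and has the finite intersection property. It is closed under finite intersections, and every convex set outside $\mathcal F$ is disjoint from a member of $\mathcal F$. Call a bounded absolutely convex set $M\subset E$ \emph{$\varepsilon$-small} if the open convex set
\[
U(M,\varepsilon):=\Bigl\{y\in E':\sup_{x\in M}\ip xy<\varepsilon\Bigr\}
\]
belongs to $\mathcal F$. We claim that for each null tree and each $\varepsilon>0$, there are countably many $\varepsilon$-small sets such that every branch $(x_{b|k})_k$ lies eventually in one of them.

For a nonempty closed set $P\subset[T]$, let $T_P$ be its tree of initial segments, and let $M_s^P$ be the set $M_s$ computed in $T_P$. Start with $P_0:=[T]$. Obtain $P_{\alpha+1}$ from $P_\alpha$ by removing all branches through nodes $s\in T_{P_\alpha}$ for which $M_s^{P_\alpha}$ is $\varepsilon$-small. Take intersections at limit ordinals. These closed sets stabilise, at a countable ordinal, to a set $P$. If $P=\emptyset$, the small sets met on the way prove the claim.

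Suppose $P\ne\emptyset$, and enumerate $T_P$ as $s_1,s_2,\dots$. No $M_{s_i}^P$ is $\varepsilon$-small, so some $F_i\in\mathcal F$ is disjoint from $U(M_{s_i}^P,\varepsilon)$. Lemma~\ref{lem:basic}(2) gives $z_{s_i}\in\overline{M^P_{s_i}}$ with $z_{s_i}\ge\varepsilon$ on $F_i$. Choose $w_n\in Q_n\cap F_1\cap\dots\cap F_n$. Then $(x_t)_{t\in T_P}$ obstructs the $\sigma$-null sequence $(w_n)_n$. By Lemma~\ref{lem:canon}, this contradicts the failure of (2).

\emph{Step 3: diagonalisation.} Apply the claim to the trees of Step 1 and all rational $\varepsilon>0$. This yields fewer than $\pp$ sets $U(M,\varepsilon)\in\mathcal F$. By Lemma~\ref{lem:diag}, some forward convex combinations $(\bar y_n)_n$ lie eventually in each of them. Let $(x_j)_j$ be weakly null in $B_E$, and take $(d_j)_j\in W$ with $\|x_j-d_j\|\to0$. For each rational $\varepsilon>0$, $(d_j)_j$ lies eventually in one of the chosen $\varepsilon$-small sets. Hence $\limsup_j|\ip{x_j}{\bar y_{n_j}}|\le\varepsilon$ whenever $n_j\uparrow\infty$. By Lemma~\ref{lem:basic}(1), $(\bar y_n)_n$ is $\tau$-null.
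\end{proof}

As a first application we consider the three-space problem.

\begin{theorem}\label{thm:three}
Let $Y$ be a closed subspace of $E$ such that $Y$ and $E/Y$ have \emph{(K)}. If $E$ is separable, it contains no interval tree, and hence has \emph{(K)} under \emph{(H)}. A nonseparable $E$ can fail \emph{(K)}, even if $Y$ is a Schur space and $E/Y$ is isomorphic to a Hilbert space.
\end{theorem}
\begin{proof}
Let $E$ be separable and let $q:E\to Z:=E/Y$ be the quotient map. Suppose that a null tree obstructs $(y_n)_n$ with $\theta=1$. After taking forward convex combinations, $(y_n|_Y)_n$ is $\tau(Y',Y)$-null. The sets
\[
C_s:=\{z\in\overline{M_s}:\liminf\nolimits_n\ip z{y_n}\ge1\}
\]
are nonempty and convex, and they decrease along the tree.

We claim that $\inf_{z\in C_s}\dist(q''z,Z)=0$ for every $s$. If not, separation gives $\psi\in B_{Z'''}$ and $\delta>0$ with $\psi|_Z=0$ and $\psi\ge\delta$ on $q''C_s$. Pick $z_t\in C_t$ for $t\succeq s$. By Goldstine's theorem, some sequence in $B_{Z'}$ converges to $\psi$ at all $q''z_t$ and on a countable dense subset of $Z$. It is weak* null and is obstructed by $(qx_t)_{t\succeq s}$, although $Z$ has (K). This proves the claim.

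Given $s$ and $\varepsilon>0$, choose $z\in C_s$ and $u\in Z$ with $\|q''z-u\|<\varepsilon$, and let $A:=\{x\in M_s:\|qx-u\|<\varepsilon\}$. Then $z\in\overline A$. Indeed, suppose that a convex weak* neighbourhood $V$ of $z$ missed $A$. Some norm one functional would then be at least $\varepsilon$ on $q(M_s\cap V)-u$, hence at $q''z-u$, which is impossible. Fix $x_0\in A$. For all large $n$ we have $\ip{z-x_0}{y_n}>1/2$, so there is $x\in A$ such that $v:=(x-x_0)/2$ satisfies
\[
v\in M_s,\qquad\|qv\|<\varepsilon,\qquad\ip v{y_n}>1/4.
\]
Since states have finite support, we can perform successive steps whose outputs $v_j$ satisfy $\|qv_j\|<1/j$ and $\ip{v_j}{y_{n_j}}>1/4$, with $n_j\uparrow\infty$. They are weakly null by Lemma~\ref{lem:steps}, and a norm null perturbation moves them into $Y$. This contradicts the choice of $(y_n)_n$.

For the last assertion, we combine an example of Pe\l czy\'nski's type \cite[Ex.~4.I]{FJP} with the construction of \cite{CG}. Let $X$ and $H$ be the $\ell_1$-sum and the $\ell_2$-sum of copies of $\ell_2$ indexed by $b=(n_k)_k\in[\T]$. Define $y_n\in X'$ by letting its $b$th coordinate be $e_k$ if $n_{k-1}\le n<n_k$, and $0$ if $n<n_1$. This sequence is weak* null. As at the end of the proof of Lemma~\ref{lem:canon}, any forward convex combinations satisfy $\ip{e_k}{\bar y_{n_{k-1}}}=1$ in a suitable summand. So $X$ fails (K), and so does $E:=X\oplus\ell_1(B_H)$.

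Map $E$ onto $H$ by $(x,a)\mapsto x+\sum_{h\in B_H}a_hh$, and let $Y$ be the kernel. If $(x_j,a_j)_j$ is weakly null in $Y$, then $\|a_j\|_1\to0$, so $\|x_j\|_H\to0$. Weakly compact subsets of an $\ell_1$-sum have uniformly small tails (see \cite{AR}), hence $\|x_j\|_X\to0$. Thus $Y$ is a Schur space.
\end{proof}

\section{Two Tree Spaces}

Let $\D$ be the set of nonempty finite $0$--$1$ sequences. Suppose that for each $b\in2^\N$ we are given a norm $|\cdot|_b$ on $c_{00}$ for which the unit vectors are normalised and $1$-unconditional. Suppose also that its restriction to vectors supported in $[1,m]$ depends only on $b|m$. Let $X_b$ be the completion and $|\cdot|_b^*$ the dual norm. For $y\in\R^\D$, put
\[
y^b:=(y(b|k))_k,\qquad\|y\|_*:=\sup_b|y^b|_b^*.
\]
The associated \emph{tree space} $E$ is the completion of $c_{00}(\D)$ for $\|x\|:=\sup\{\ip xy:\|y\|_*\le1\}$. It has the normalised $1$-unconditional basis $(e_t)_{t\in\D}$, and its dual norm is $\|\cdot\|_*$ by the bipolar theorem. The maps $J_b:X_b\to E$, $e_k\mapsto e_{b|k}$, are contractions. In particular, $(e_{b|k})_k$ is weakly null if $X_b$ is reflexive.

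Let $\chi_n$ be the indicator of the nodes $t$ of length $|t|>n$ whose only $1$ after position $n$ is the last entry. These nodes are pairwise incomparable, so $\|\chi_n\|_*=1$, and $(\chi_n)_n$ is $\sigma$-null. If $b$ has its $1$'s at $n_1<n_2<\cdots$, then
\begin{equation}\label{eq:chi}
\ip{e_{b|n_k}}{\chi_n}=1\quad\text{for }n_{k-1}\le n<n_k.
\end{equation}

By a \emph{KB function space} on a probability space we mean a Banach lattice which is an ideal of $L_1$ containing $L_\infty$, and in which norm bounded increasing sequences converge. The $\Delta_2$-Orlicz spaces are examples.

\begin{theorem}\label{thm:ri}
The tree space $U$ with $X_b=\ell_2$ for all $b$ contains an interval tree but no copy of $c_0$. There is also a rearrangement invariant KB function space on $(0,1)$ which contains an interval tree. Both spaces fail \emph{(K)}.
\end{theorem}
\begin{proof}
The interval tree in $U$ is given by \eqref{eq:chi}. For disjointly supported vectors, $\|y+y'\|_*^2\le\|y\|_*^2+\|y'\|_*^2$, hence $\|x+x'\|^2\ge\|x\|^2+\|x'\|^2$. So the basis is boundedly complete, and $U$ does not contain $c_0$.

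Enumerate the basis as $(u_j)_j$ and let $m_j:=2^{j^2}$. For $\eta\in L_1(0,1)$, with $\eta^*$ the decreasing rearrangement of $|\eta|$, put
\[
\kappa_j(\eta):=m_j\int_0^{m_j^{-2}}\eta^*(r)\,dr,\qquad
\|\eta\|_G:=\|\eta\|_1+\sup_N\Bigl\|\sum_{j\le N}\kappa_j(\eta)u_j\Bigr\|_U.
\]
Each $\kappa_j$ is a rearrangement invariant lattice norm equivalent to that of $L_1$, and $\kappa_j(1)=1/m_j$. So $G:=\{\eta:\|\eta\|_G<\infty\}$ is a rearrangement invariant ideal containing $L_\infty$. If $0\le\eta_n\uparrow\eta$ with bounded norms, then $\eta\in G$, and $\sum_j\kappa_j(\eta)u_j$ converges in $U$. Since $\kappa_j(\eta)\ge\kappa_j(\eta-\eta_n)\to0$ for each $j$, we get $\|\eta-\eta_n\|_G\to0$. Hence $G$ is complete and is a separable KB function space.

Take disjoint sets $A_j$ of measure $m_j^{-2}$, and let $g_j:=m_j\ind_{A_j}$. Then $\kappa_i(g_j)=\min(m_i/m_j,m_j/m_i)$, which is summable over the pairs $i\ne j$, and $\sum_j\|g_j\|_1<\infty$. Therefore, for a constant $c$,
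\[
\Bigl\|\sum a_ju_j\Bigr\|_U\le\Bigl\|\sum a_jg_j\Bigr\|_G\le\Bigl\|\sum a_ju_j\Bigr\|_U+c\max_j|a_j|,
\]
and $U$ embeds in $G$. By Sobczyk's theorem, $(\chi_n)_n$ extends to a weak* null sequence in $G'$. So $G$ contains an interval tree.
\end{proof}

For the second space we use Tsirelson norms built from a tree, as in Kurka's work \cite{Ku}, together with a coanalytic set without perfect subsets. Such sets were applied to weak compactness in \cite{APR}. We need the following theorem of Guaspari, Kechris and Sacks (see \cite{Ke75}). The set $C:=\{b\in2^\N:b\in L_{\omega_1^b}\}$ is $\Pi^1_1$, has no nonempty perfect subset and is closed under Turing equivalence, and every constructible real is recursive in a member of $C$. As a union of $\omega_1$ countable Borel sets, $C$ has at most $\omega_1$ elements.

Fix a recursive set $S$ of pairs of finite sequences of equal length, closed under initial segments, such that
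\[
b\notin C\iff\exists w\in\N^\N\ \forall k\ \ (b|k,w|k)\in S.
\]
Let $\mathcal A_b$ consist of $\emptyset$ and the sets $\{n_1<\dots<n_k\}$ such that either $k\le n_1$, or $(b|k,w)\in S$ for some $w\in\N^k$ with $w_i\le n_i$ for all $i$. This family is closed under taking subsets and under moving elements to the right. Let $|\cdot|_b$ be the Tsirelson type norm determined by
\begin{equation}\label{eq:ts}
|a|_b=\max\Bigl(\|a\|_\infty,\ \frac12\sup\sum_{i\le k}|\ind_{I_i}a|_b\Bigr),
\end{equation}
where the supremum is over intervals $I_1<\dots<I_k$ with $\{\min I_i\}_{i\le k}\in\mathcal A_b$. On $[1,m]$ it depends only on $b|m$. For $b\in C$, K\"onig's lemma shows that $\mathcal A_b$ is a compact family of finite sets. It contains the Schreier family, so $X_b$ is then reflexive \cite[Section~1]{AD}. Let $E_C$ be the resulting tree space. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:EC}
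A $\sigma$-null sequence $(y_n)_n$ in $E_C'$ is $\tau$-null if $|y_n^b|_b^*\to0$ for every $b\in C$.
\end{lemma}

\begin{theorem}\label{thm:indep}
$E_C$ has \emph{(K)} if $\pp>\omega_1$, and fails \emph{(K)} if $V=L$. In ZFC, it contains no interval tree.
\end{theorem}
\begin{proof}
Assume $\pp>\omega_1$ and let $(y_n)_n$ be $\sigma$-null. For $b\in C$ and $m\in\N$, the set $\{y:|y^b|_b^*<1/m\}$ is a $\tau$-open neighbourhood of $0$, since $J_b(B_{X_b})$ is weakly compact. Also $0$ is in the $\tau$-closure of each convex set $Q_N$. Lemmas~\ref{lem:diag} and~\ref{lem:EC} give $\tau$-null forward convex combinations.

Assume $V=L$, and let $\bar\chi_n\in\conv(\chi_n,\dots,\chi_{\varphi(n)})$ be any forward convex combinations. Choose $c\in C$ in which $\varphi$ is recursive. Put $n_0:=1$, and let $n_k$ be the least integer exceeding $\varphi(n_{k-1})$ with $n_k\equiv c_k \pmod 2$. The sequence $b$ with $1$'s at $n_1,n_2,\dots$ is Turing equivalent to $c$. So $b\in C$, and $(e_{b|n_k})_k$ is weakly null. By \eqref{eq:chi}, $\ip{e_{b|n_k}}{\bar\chi_{n_{k-1}}}=1$ for $k\ge2$. Hence (K) fails.

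Finally, the norm of $E_C$ on $c_{00}(\D)$ is arithmetically defined, so the existence of an interval tree is a $\Sigma^1_2$ statement. It is false in a forcing extension with $\pp>\omega_1$, by the first part and Lemma~\ref{lem:canon}. By Shoenfield's absoluteness theorem it is false.
\end{proof}

\section{Convex Sets and Dual Representation}

We now translate these results into statements on convex sets and functions. The set $C_N$ below has a counterpart for order closedness in \cite{TL}.

\begin{proposition}\label{prop:closed}
A Banach space $E$ has \emph{(K)} if and only if every sequentially $\tau$-closed convex subset of $E'$ is sequentially $\sigma$-closed. Hence \emph{(S)} implies \emph{(K)}, and the two are equivalent if $E$ is WCG.
\end{proposition}
\begin{proof}
The necessity is clear. Suppose that the $\sigma$-null sequence $(y_n)_n$ has no $\tau$-null forward convex combinations, and let
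\[
C_N:=\Bigl\{\sum_{n\ge N}a_ny_n:a_n\ge0,\ \sum_{n\ge N}a_n=1\Bigr\}.
\]
There are no norm null forward convex combinations, so $0\notin C_N$ for some $N$. This $C_N$ is not sequentially $\sigma$-closed. We show that it is sequentially $\tau$-closed.

Let elements $\sum_na^k_ny_n$ of $C_N$ converge to $w$ for $\tau$. After passing to a subsequence, there is $a\in\ell_1^+$ with $\sum_{n<k}|a^k_n-a_n|\to0$. Then $\sum_{n<k}a^k_ny_n\to\sum_na_ny_n$ in norm. The remainders $\sum_{n\ge k}a^k_ny_n$ are $\tau$-convergent and $\sigma$-null, hence $\tau$-null. Their total weights tend to $1-\sum_na_n$. If this were positive, normalising and truncating the remainders would give $\tau$-null forward convex combinations. Thus $\sum_na_n=1$ and $w=\sum_na_ny_n\in C_N$.

Considering level sets and indicator functions, we see that (S) means that sequentially $\tau$-closed convex sets are $\sigma$-closed. If $E$ is WCG, then $(B_{E'},\sigma)$ is an Eberlein compact space, in which sequentially closed sets are closed. By the Krein--\v Smulian theorem, sequentially $\sigma$-closed convex sets are then $\sigma$-closed.
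\end{proof}

Together with Lemma~\ref{lem:canon} and Theorems~\ref{thm:dich} and~\ref{thm:indep}, this gives the announced characterisation.

\begin{theorem}\label{thm:main}
For a separable Banach space $E$, consider the following:
\begin{enumerate}
\item every proper convex sequentially $\tau$-lsc function on $E'$ has the representation \eqref{eq:rep};
\item every sequentially $\tau$-closed convex subset of $E'$ is $\sigma$-closed;
\item every bounded sequence in $E'$ has $\tau$-convergent forward convex combinations;
\item $E$ contains no interval tree.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Leftrightarrow(3)\Rightarrow(4)$, and all four are equivalent under \emph{(H)}. For $E=E_C$, statement $(4)$ holds while $(1)$ is independent of ZFC, if ZFC is consistent.
\end{theorem}

Theorem~\ref{thm:L} gives the next corollary. For linear functionals on the dual of a separable L-embedded space, it follows from Pfitzner's theorem that such spaces have property (X) \cite{Pf}.

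\begin{corollary}\label{cor:L}
Every WCG subspace of an L-embedded space has \emph{(S)}.
\end{corollary}

We turn to continuity. The use of Moreau's theorem follows \cite{DO}, and that of a $2$-summing operator follows \cite{Or}.

\begin{theorem}\label{thm:cont}
For any Banach space $E$, the following are equivalent:
\begin{enumerate}
\item $E$ is weakly sequentially complete;
\item every $\sigma$-lsc, sequentially $\tau$-continuous convex $f:E'\to\R$ is $\tau$-continuous.
\end{enumerate}
If $E$ has \emph{(S)}, both hold, and ``$\sigma$-lsc'' can be omitted from $(2)$.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2). By Moreau's theorem \cite{Mo}, it suffices that the closed convex sets $\Lambda_c:=\{f^*\le c\}$ are weakly compact. For $x\in\Lambda_c$ and $\lambda>0$,
\[
|\ip xy|\le\lambda^{-1}\bigl(\max(f(\lambda y),f(-\lambda y))+c\bigr).
\]
So $\Lambda_c$ is bounded, and $\tau$-null sequences converge uniformly on it. Suppose that $\Lambda_c$ contains a sequence $(x_n)_n$ equivalent to the basis of $\ell_1$. The map $x_n\mapsto e_n\in\ell_2$ is $2$-summing, so it extends to a $2$-summing, hence completely continuous, operator $R:E\to\ell_2$ (see \cite{DJT}). Then $(R'e_n)_n$ is $\tau$-null and $\ip{x_n}{R'e_n}=1$, a contradiction. Rosenthal's $\ell_1$ theorem and (1) now show that $\Lambda_c$ is weakly compact.

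(2) $\Rightarrow$ (1). Let $(x_n)_n$ be weakly Cauchy. The $\sigma$-lsc seminorm $p(y):=\sup_n|\ip{x_n}y|$ is sequentially $\tau$-continuous. Otherwise there would be a $\tau$-null sequence $(y_j)_j$ and $n_j\to\infty$ with $|\ip{x_{n_j}}{y_j}|\ge\varepsilon>0$. Choose $m_j\to\infty$ so slowly that $\ip{x_{m_j}}{y_j}\to0$. Since $(x_{n_j}-x_{m_j})_j$ is weakly null, we get a contradiction. By (2), $p$ is $\tau$-continuous. So $\{x_n\}_n$ is relatively weakly compact, and $(x_n)_n$ converges weakly.

Under (S), the functional $\lim_n\ip{x_n}\cdot$, which is dominated by $p$, has a $\sigma$-closed kernel and so belongs to $E$. This gives (1). The last assertion is immediate from (S).
\end{proof}

A $\Delta_2$-Orlicz space over a probability space is WCG, since $B_{L_\infty}$ is weakly compact and total in it. So Corollary~\ref{cor:L} and Theorem~\ref{thm:cont} contain Proposition~\ref{prop:DO}.

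\subsection{Consequences for Monetary Utility Functions}

Let $E$ be a KB function space on $(\Omega,\mathcal G,\mathbb P)$. It is WCG, $L_\infty$ is dense in it, and $E'$ is a function space with $L_\infty\subset E'\subset L_1$. The topology $\tau$ is generated by lattice seminorms, because the solid hull of a weakly compact subset of a KB space is relatively weakly compact \cite[Th.~4.39]{AB}. Moreover, a sequence which is dominated by some $\zeta\in E'$ and null in probability is $\tau$-null, since $\zeta A$ is uniformly integrable for weakly compact $A\subset E$.

As in \cite{DO}, a \emph{monetary utility function} is a concave map $u:E'\to\R\cup\{-\infty\}$ with $u(0)=0$, $u\ge0$ on $E'_+$, and $u(\xi+m)=u(\xi)+m$ for $m\in\R$. It is \emph{coherent} if it is also positively homogeneous. These special functions already detect (K). Below, $\mathcal Q$ denotes the set of probabilities with density in $E$.

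\begin{theorem}\label{thm:util}
For a KB function space $E$, the following are equivalent:
\begin{enumerate}
\item $E$ has \emph{(K)};
\item every sequentially $\tau$-upper semicontinuous monetary utility function has the form $u(\xi)=\inf_{Q\in\mathcal Q}(\EB_Q[\xi]+c(Q))$ with $c:\mathcal Q\to[0,\infty]$;
\item every such function which is coherent satisfies $u\le\EB_Q$ for at least one $Q\in\mathcal Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (1) holds, Proposition~\ref{prop:closed} gives \eqref{eq:rep} for $-u$. Positivity and cash additivity force $(-u)^*(-\eta)=\infty$ unless $\eta$ is a probability density, whence (2). For (2) $\Rightarrow$ (3), take $Q$ with $c(Q)<\infty$ and use homogeneity.

Suppose that (K) fails for $(\xi_n)_n$. This sequence is weakly null in $L_1$, so after taking forward convex combinations it is norm null in $L_1$. Then $\zeta_n:=|\xi_n|$ is $\sigma$-null. As $\tau$ is locally solid, $(\zeta_n)_n$ has no $\tau$-null forward convex combinations. After deleting finitely many terms and rescaling, we may therefore assume $\|\sum a_n\zeta_n\|\ge(1+\|1\|)\|a\|_1$ for $a\in\ell_1^+$. Consider the convex cone
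\[
\mathcal C:=\Bigl\{\xi\in E':\xi\ge\sum_na_n(\zeta_n-1)\text{ for some }a\in\ell_1^+\Bigr\}.
\]
For such $\xi$ and $a$ we have $0\le\sum a_n\zeta_n\le\xi^++\|a\|_1$, hence
\begin{equation}\label{eq:a}
\|a\|_1\le\|\xi^+\|\quad\text{and}\quad\xi\ge-\|\xi^+\|.
\end{equation}
It follows that $u(\xi):=\sup\{m:\xi-m\in\mathcal C\}$ is never $+\infty$ and that $u(0)=0$. So $u$ is a coherent utility function.

Next, $\mathcal C$ is sequentially $\tau$-closed. Let $\eta_k\in\mathcal C$ converge to $\eta$, with coefficients $a^k$, which are bounded in $\ell_1$ by \eqref{eq:a}. Along a subsequence, $\sum_{n<k}|a_n^k-a_n|\to0$ and $\sum_{n\ge k}a^k_n\to\lambda$ for some $a\in\ell_1^+$ and $\lambda\ge0$. Put $r_k:=\sum_{n\ge k}a^k_n\zeta_n$ and $\zeta:=|\eta|+\sup_k\|a^k\|_1$. Then $r_k\to0$ in $L_1$, and
\[
0\le r_k\le|\eta_k-\eta|+r_k\wedge\zeta.
\]
So $(r_k)_k$ is $\tau$-null, which forces $\lambda=0$. Thus $a^k\to a$ in $\ell_1$, and $\eta\in\mathcal C$.

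Consequently $\{u\ge m\}=\mathcal C+m$, and $u$ is sequentially $\tau$-upper semicontinuous. But $u(\zeta_n-1)\ge0$, while $\EB_Q[\zeta_n-1]\to-1$ for every $Q\in\mathcal Q$. So (3) fails.
\end{proof}

\begin{corollary}\label{cor:ri}
On the dual of the rearrangement invariant space of Theorem~\ref{thm:ri}, there is a sequentially $\tau$-upper semicontinuous coherent utility function which is not dominated by any $\EB_Q$, $Q\in\mathcal Q$.
\end{corollary}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:EC}]
Suppose that the conclusion fails, with $\|y_n\|_*\le1$. By Lemma~\ref{lem:basic}(1) and a gliding hump argument, we may assume that $|\ip{x_k}{y_k}|\ge\theta>0$, where $(x_k)_k$ is weakly null and $x_k$ is supported on the nodes with length in an interval $I_k$, $I_1<I_2<\cdots$. Replace $y_k$ by $|y_k|\operatorname{sgn}x_k$. This preserves the hypotheses, and the $y_k$ are now disjointly supported. The formula $\rho_k(\{t\}):=x_k(t)y_k(t)$ defines a bounded sequence of positive measures on $\D$, each of mass at least $\theta$. As $(x_k)_k$ is weakly null, for $k_1<k_2<\cdots$ and $G_j\subset\D$ we have
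\begin{equation}\tag{A.1}\label{eq:A1}
\Bigl\|\sum_j\ind_{G_j}y_{k_j}\Bigr\|_*<\infty\quad\Longrightarrow\quad\rho_{k_j}(G_j)\to0,
\end{equation}
the sum being taken pointwise.

For a nonempty closed set $K\subset2^\N$, let $K^\downarrow\subset\D$ be its set of initial segments. Since $|\cdot|_b$ on $[1,m]$ depends only on $b|m$,
\begin{equation}\tag{A.2}\label{eq:A2}
\|\ind_{K^\downarrow}y\|_*=\sup_{b\in K}|y^b|_b^*.
\end{equation}
Call $K$ \emph{negligible} if $\rho_k(K^\downarrow)\to0$. By \eqref{eq:A2} and the hypothesis, $\{b\}$ is negligible for $b\in C$. For $v\in\N^\N$, the compact set
\[
K_v:=\{b:\exists w\le v\ \forall k\ (b|k,w|k)\in S\}
\]
is negligible too. Otherwise, choose $k_1<k_2<\cdots$ with $\inf_j\rho_{k_j}(K_v^\downarrow)>0$ and $\min I_{k_j}\ge v_j$. For $b\in K_v$ and every $r$, the intervals $I_{k_1},\dots,I_{k_r}$ are allowed in \eqref{eq:ts}, so $|\sum_jy_{k_j}^b|_b^*\le2$. This contradicts \eqref{eq:A1} and \eqref{eq:A2}.

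Pass to a subsequence along which $\rho_k(\{t:t\succeq s\})$ converges for every $s$. The limits are the values on cylinders of a nonzero Borel measure $\mu$ on $2^\N$. If $\mu$ charges the analytic set $2^\N\setminus C$, it charges some $K_v$, by the capacitability argument for Suslin sets. If not, it charges a compact subset of $C$. That subset is countable, so $\mu$ has an atom in $C$. In either case there is a negligible $K$ with $\mu(K)=2\delta>0$.

For each $m$, let $H_m:=\{t\in\D\setminus K^\downarrow:|t|\ge m,\ t|m\in K^\downarrow\}$. Then $\liminf_k\rho_k(H_m)\ge2\delta$. We can therefore choose $k_1<k_2<\cdots$ such that $\rho_{k_j}(G_j)\ge\delta$, where
\[
G_j:=\{t\in H_{m_j}:|t|\in I_{k_j}\},\qquad m_1:=1,\quad m_{j+1}:=\max I_{k_j}.
\]
If $i<j$, a node of $G_i$ has length at most $m_j$ and lies outside $K^\downarrow$, so it has no extension in $G_j$. Thus every branch meets at most one $G_j$, and $\|\sum_j\ind_{G_j}y_{k_j}\|_*\le1$. This contradicts \eqref{eq:A1}.
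\end{proof}

\end{document}
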